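\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cl}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\mt}{\mathfrak t}
\newcommand{\bs}{\mathbf s}
\newcommand{\pp}{\mathsf p}

\begin{document}

\title[Characters of cyclotomic Hecke-Clifford algebras]
{Frobenius character formula and trace functions for cyclotomic
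Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Frobenius type formula is proved for the generic cyclotomic
Hecke-Clifford algebras of all levels. It expresses the irreducible
characters on standard elements through one explicit product of
$q$-difference operators, and at level one it reduces to the formula of
Wan and Wang. An explicit family of the same standard elements is shown
to be a basis of the even cocenter, for arbitrary parameters and over
every commutative ring containing $\frac12$. The formula therefore
determines the character table. We also give a basis in the affine case,
and a character formula for cyclotomic Sergeev algebras, which answers a
question of Li and Shi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Ram \cite{Ram} extended the character formula of Frobenius to the Hecke
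algebra of type $A$. Geck and Pfeiffer \cite{GP1} showed that a trace
function on the Hecke algebra of a finite Weyl group is determined by its
values on elements of minimal length in their conjugacy classes. Wan and
Wang \cite{WW} proved spin versions of both results for Olshanski's
Hecke-Clifford algebra \cite{Ol}. Jing and Liu \cite{JL} derived a
Murnaghan-Nakayama rule from their formula.

Olshanski's algebra is the level one member of the family of cyclotomic
Hecke-Clifford algebras $\HH^f_n$ of Brundan and Kleshchev \cite{BK}.
These are quotients of the affine algebra $\HH_n$ of Jones and Nazarov
\cite{JN}. Shi and Wan \cite{SW} constructed the generic irreducible
$\HH_n^f$-modules. Schur elements and semisimplicity are treated in
\cite{LS2,Sh,LS3}.

For the degenerate version, the cyclotomic Sergeev algebra, Li and Shi
\cite{LS1} found a basis of the even cocenter. They asked whether the
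characters of the modules of \cite{SW} can be computed as in \cite{WW}.
A study of the non-degenerate cocenter is announced in \cite{LS2}. To our
knowledge, neither a Frobenius formula nor a basis of the cocenter has
appeared for $\HH_n^f$ beyond level one.

\subsection{}
This paper supplies both, for every level and every type of cyclotomic
polynomial. We prove a Frobenius type formula for the generic algebra
$\HH^f_n$ (Theorem~\ref{thm:Frob}). We then select, among the elements to
which the formula applies, a basis of the even cocenter
(Theorem~\ref{thm:cyc}). The basis is valid over any commutative ring
containing $\frac12$, with no condition on the parameters. We obtain a
basis for $\HH_n$ on the way (Theorem~\ref{thm:aff}), and
Theorem~\ref{thm:deg} answers the question of Li and Shi.

\subsection{}
The standard elements $E_\mu$ are products of cycles
$X_{p+1}^aT_{p+1}\cdots T_{p+k-1}$ on consecutive intervals, as in the
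work of Halverson and Ram \cite{HR} on Ariki-Koike algebras. (Shoji's
Frobenius formula \cite{Sho} for those algebras uses other elements.) At
level one a cycle contributes multiplication by a symmetric function. At
higher level it contributes a difference operator, and all these
operators are coefficients of a single product $\Gamma(z,t)$.

The proof in \cite{WW} rests on the Sergeev-Olshanski duality. We start
instead from the diagonal entries of the seminormal form, following
Greene \cite{Gr} and \cite{HR}. We identify the resulting sum with
$\Gamma(z,t)$ by comparing poles in $z$.

The cycles no longer commute in the cocenter, so their order matters. We
arrange them by the slope $a/k$. The proof that this gives a basis has
two halves. The theory of minimal length elements in type $B$ bounds the
number of generators; compare \cite{HS} for Ariki-Koike algebras and
\cite{LS1,Re} for degenerate algebras. The leading terms of the character
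formula then show that the ordered standard elements form a basis.
Ordering by slope, and the Lie algebra of the quantum torus which appears
here, are familiar from the elliptic Hall algebra and the cocenter of the
affine Hecke algebra \cite{BS,HN,MS,CL}.

\subsection{}
Section~\ref{sec:pre} fixes notation. The character formula is proved in
Section~\ref{sec:char}. Sections~\ref{sec:aff} and \ref{sec:cyc} treat
the trace functions on the affine and the cyclotomic algebras.
Section~\ref{sec:deg} deals with the degenerate case.

\section{Cyclotomic Hecke-Clifford algebras}\label{sec:pre}

This section introduces the algebras, their standard elements and their
generic irreducible modules.

\subsection{The algebras}
Let $R$ be a commutative ring containing $\frac12$, and let $\ep\in R$.
The affine Hecke-Clifford algebra $\HH_n$ has even generators
$T_1,\dots,T_{n-1}$, $X_1^{\pm1},\dots,X_n^{\pm1}$ and odd generators
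$C_1,\dots,C_n$. The $T_i$ satisfy the braid relations, the $X_j$ commute,
and $T_i$ commutes with $X_j$ and $C_j$ for $j\ne i,i+1$. The remaining
relations are, for $i\neq j$,
\begin{gather*}
C_i^2=1,\quad C_iC_j=-C_jC_i,\quad X_iC_i=C_iX_i^{-1},\quad X_iC_j=C_jX_i,\\
T_i^2=\ep T_i+1,\quad T_iC_i=C_{i+1}T_i,\quad
(T_i+\ep C_iC_{i+1})X_iT_i=X_{i+1}.
\end{gather*}
They imply
\begin{equation}\label{eq:rel}
\begin{split}
T_iC_{i+1}&=C_iT_i-\ep(C_i-C_{i+1}),\\
X_{i+1}T_i&=T_iX_i+\ep(X_{i+1}+C_iC_{i+1}X_i).
\end{split}
\end{equation}
Let $\Cl_n$ be the subalgebra generated by the $C_j$, and $\mathcal A_n$
the one generated by the $C_j$ and $X_j^{\pm1}$. For
$I\subseteq\{1,\dots,n\}$, let $C_I$ be the ordered product of the $C_i$
with $i\in I$.

Fix $\delta_+,\delta_-\in\{0,1\}$ and a monic polynomial $F$ of degree $m$
over $R$. Put $\delta=\delta_++\delta_-$ and
\[
f=(X-1)^{\delta_+}(X+1)^{\delta_-}F(X+X^{-1}).
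\]
The cyclotomic Hecke-Clifford algebra is $\HH_n^f=\HH_n/(f(X_1))$. Its
level is $2m+\delta$, which we assume positive. The algebra of \cite{WW}
is the case $f=X-1$, $\ep=q-q^{-1}$, with $v=q^2$ and generators $qT_i$.

For a superalgebra $\HH$, the even cocenter is
$\Tr(\HH)=(\HH/[\HH,\HH])_{\bar0}$, formed with ordinary commutators. It
commutes with base change. Its dual is the space of trace functions in
the sense of \cite{WW}.

\subsection{Standard elements}
A \emph{type} is a sequence $\mu=(u_1,\dots,u_l)$ of pairs
$u_i=(k_i,a_i)\in\Z_{>0}\times\Z$. Its size is $n=\sum k_i$ and its degree
is $\sum|a_i|$. With $p_i=k_1+\dots+k_{i-1}$, set
\[
E_\mu=\prod_{i=1}^l X_{p_i+1}^{a_i}\,T_{p_i+1}T_{p_i+2}\cdots T_{p_i+k_i-1}.
\]
Let $r_k=m+\delta$ for $k$ odd and $r_k=m+1$ for $k$ even. Define
\begin{align*}
\Sigma&=\{(k,a)\mid k\ge1,\ a\ge0,\ k\text{ is odd if }a=0\},\\
\Sigma^f&=\{(k,a)\in\Sigma\mid a<r_k\}.
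\end{align*}
The slope of $(k,a)$ is $a/k$. We order $\Sigma$ totally by declaring
$(k,a)\prec(k',a')$ if $a/k<a'/k'$, or if the slopes agree and $k<k'$. A
type is \emph{ordered} if its terms lie in $\Sigma$ and
$u_1\succeq\dots\succeq u_l$.

\subsection{Irreducible modules}\label{ss:irr}
Let $\K$ be an algebraic closure of $\mathbb C(q,Q_1,\dots,Q_m)$, and put
$\ep=q-q^{-1}$ and $\kappa=2/(q+q^{-1})$. Let $J_0\subseteq\{+,-\}$ be the
set of signs with $\delta_\pm=1$. Put $Q_\pm=\pm1$ and
$J=\{1,\dots,m\}\cup J_0$. For $j\in J$ and $c\in\Z$, set
\[
y_{j,c}=\kappa\,(Q_jq^{2c+1}+Q_j^{-1}q^{-2c-1}).
\]
For fixed $j$, the numbers $y_c=y_{j,c}$ satisfy
\begin{equation}\label{eq:key}
(y_{c+1}-y_c)(y_c-y_{c-1})=\ep^2(y_c^2-4).
\end{equation}
The only coincidences among the $y_{j,c}$ are $y_{j,c}=y_{j,-1-c}$ for
$j\in J_0$. The values $\pm2$ occur only for $j\in J_0$ and $c=0,-1$. The
\emph{generic} algebra is $\HH_n^f$ over $\K$ with
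$F(y)=\prod_{j=1}^m(y-y_{j,0})$.

Let $\PP^f_n$ be the set of tuples $\la=(\la^{(j)})_{j\in J}$ of partitions
of total size $n$, with $\la^{(j)}$ strict for $j\in J_0$. The components
indexed by $J_0$ are drawn as shifted diagrams, and $\ell_0(\la)$ is their
total number of rows. A box of content $c$ in component $j$ has
\emph{residue} $y_{j,c}$. For a standard tableau $\mt$, let $y_p(\mt)$ be
the residue of the box containing $p$. Let $L(y)$ be the two-dimensional
$\mathcal A_1$-supermodule on which $X_1$ acts diagonally by the two roots
of $b+b^{-1}=y$.

\begin{proposition}[{\cite[Theorem 1.1 and Section 4]{SW}}]\label{prop:SW}
The generic algebra $\HH_n^f$ is semisimple, with irreducible supermodules
$V^\la$ indexed by $\la\in\PP_n^f$. As an $\mathcal A_n$-module,
$V^\la=\bigoplus_\mt L_\mt$, where $\mt$ runs over the standard tableaux
of shape $\la$. Up to parity shifts,
$L(y_1(\mt))\otimes\dots\otimes L(y_n(\mt))$ is a sum of
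$2^{\lfloor\ell_0(\la)/2\rfloor}$ copies of $L_\mt$.
\end{proposition}

The case $J_0=\{-\}$ follows from $J_0=\{+\}$ by the automorphism
$X_i\mapsto-X_i$. We write $\zeta^\la$ for the character of $V^\la$.

\section{A Frobenius type character formula}\label{sec:char}

In this section we compute $\zeta^\la(E_\mu)$ for all types $\mu$. We work
with the generic algebra.

\subsection{A sum over tableaux}

\begin{lemma}\label{lem:tab}
For $\la\in\PP_n^f$ and a type $\mu$ of size $n$, we have
\[
2^{\lfloor\ell_0(\la)/2\rfloor}\zeta^\la(E_\mu)
=\sum_{\mt}\sum_{b_1,\dots,b_n}\ \prod_{i=1}^l
\Big(b_{p_i+1}^{a_i}\prod_{p=p_i+1}^{p_i+k_i-1}\frac{\ep}{1-b_p/b_{p+1}}\Big).
\]
Here $b_p$ runs over the roots of $b+b^{-1}=y_p(\mt)$, a double root being
counted twice.
\end{lemma}

\begin{proof}
Consecutive entries of a standard tableau never lie on one diagonal of
one component. So $y_p(\mt)\neq y_{p+1}(\mt)$, and $X_p-X_{p+1}^{\pm1}$ is
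invertible on $V^\la$. On this module write
\[
T_p=\Phi_p+\frac{\ep}{1-X_p/X_{p+1}}+\frac{\ep}{X_pX_{p+1}-1}C_pC_{p+1}.
\]
Then $\Phi_p$ is the intertwiner of \cite{JN}: it satisfies
$\Phi_pX_i=X_{s_p(i)}\Phi_p$, where $s_p=(p,p+1)$. The other two summands
commute with all $X_i+X_i^{-1}$. Substitute into $E_\mu$ and expand.

A term containing some $\Phi_p$ permutes the joint eigenvalues of the
$X_i+X_i^{-1}$ by a nontrivial product of cycles on intervals. Such a
permutation fixes no sequence whose neighbouring entries are distinct.
Hence the term has trace zero.

A term with no $\Phi_p$ but some factor $C_pC_{p+1}$ has the form
$\psi(X)C_I$, with $I$ nonempty and $|I|$ even. Take $i\in I$. The term
maps the $b$-eigenspace of $X_i$ to the $b^{-1}$-eigenspace, so only
$b=\pm1$ contributes to the trace. On these eigenspaces, conjugation by
$C_i$ changes the sign of the term. So its trace is zero as well.

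The one remaining term is a function of the $X_i$, and its trace is given
by Proposition~\ref{prop:SW}.
\end{proof}

\subsection{Difference operators}
Fix $N\ge1$, and take variables $x_{j,i}$ for $j\in J$ and $1\le i\le N$.
Let $s_\la$ and $P_\la$ denote the Schur functions and the Schur
$P$-functions \cite{Mac}, and set
\[
\bs_\la=\prod_{j=1}^m s_{\la^{(j)}}(x_{j,1},\dots,x_{j,N})
\prod_{j\in J_0}P_{\la^{(j)}}(x_{j,1},\dots,x_{j,N}).
\]
For $N\ge n$, the $\bs_\la$ with $\la\in\PP_n^f$ are linearly independent.
Let $\Delta=\prod_{j\in J}\Delta_j$, where
\[
\Delta_j=\det\big(x_{j,i}^{1-k}\big)_{i,k=1}^N\quad(1\le j\le m),\qquad
\Delta_j=\prod_{i<k}\frac{x_{j,i}-x_{j,k}}{x_{j,i}+x_{j,k}}\quad(j\in J_0).
\]
Denominators are expanded in powers of $x_{j,k}/x_{j,i}$ for $i<k$. All
operators below act on formal sums of Laurent monomials.

Let $x=x_{j,i}$. The $q$-difference operators $Y_x$ and $Y'_x$ multiply a
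monomial in which $x$ has exponent $c$ by $y_{j,c}$ and $y_{j,c-1}$,
respectively. Define
\begin{gather*}
\Lambda_x=1+\ep tx\,\frac{z-z^{-1}}{Y_x-z-z^{-1}}
-t^2x^2\,\frac{Y'_x-z-z^{-1}}{Y_x-z-z^{-1}},\\
\Gamma(z,t)=\prod_{x}\frac1{1-\ep tx-t^2x^2}\,\Lambda_x .
\end{gather*}
The product is over all the variables, and in $\Lambda_x$ the functions of
$Y_x,Y_x'$ act first. This is a power series in $t$ whose matrix entries
are rational in $z$. It is regular at $z=0$ and equals $1$ at $z=\infty$.
Its two expansions define operators $D_{k,a}$ for $k\ge1$ and $a\in\Z$:
\begin{equation}\label{eq:D}
\Gamma(z,t)=
\begin{cases}
1+\ep\sum_{k\ge1,\,a\ge0}t^kz^{a}D_{k,-a}&\text{near }z=0,\\[2pt]
1-\ep\sum_{k\ge1,\,a\ge1}t^kz^{-a}D_{k,a}&\text{near }z=\infty.
\end{cases}
\end{equation}

For $b\in\K^\times$, put $\nu_b=2$ if $b=\pm1$ and $\nu_b=1$ otherwise. Let
$e_x(b)$ multiply a monomial by $\nu_bx$ if its $Y_x$-eigenvalue is
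$b+b^{-1}$, and by $0$ otherwise. Put $e(b)=\sum_xe_x(b)$.

\begin{lemma}\label{lem:box}
If $\la$ has an addable box $\Box$ of residue $b+b^{-1}$, then
$e(b)\Delta\bs_\la=\nu_b\Delta\bs_{\la\cup\Box}$. Otherwise
$e(b)\Delta\bs_\la=0$. In particular, $e(b)^2\Delta\bs_\la=0$.
\end{lemma}

\begin{proof}
Different components have different residues, so we may treat one
component $j$ and omit it from the notation. For $j\le m$ the assertion
follows from $\Delta s_\la=\det(x_i^{\la_k+1-k})$.

Let $j\in J_0$. Give $\prod x_i^{c_i}$ the weight $\sum\omega_{c_i}$, where
$\omega_1,\omega_2,\dots$ is a basis of a free abelian group, $\omega_0=0$
and $\omega_{-c}=-\omega_c$. By Schur's Pfaffian identity
\cite[III.8, Example 5]{Mac}, $\Delta$ is a linear combination of products
of $(x_i-x_k)/(x_i+x_k)$ over disjoint pairs. So it has weight zero, in
any number of variables. For $\ell=\ell(\la)\le N$, formula
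\cite[III (2.2)]{Mac} gives
\[
\Delta P_\la=\frac1{(N-\ell)!}\sum_{w\in\mathfrak S_N}\operatorname{sgn}(w)\,
w\big(x_1^{\la_1}\cdots x_\ell^{\la_\ell}\Delta(x_{\ell+1},\dots,x_N)\big).
\]
Hence $\Delta P_\la$ has weight $\sum\omega_{\la_i}$.

If $b+b^{-1}=y_{j,c}$ with $c\ge0$, then $\nu_b^{-1}e(b)$ raises an
exponent $c$ or $-1-c$ by one. It therefore adds $\omega_{c+1}-\omega_c$
to the weight, as does the addition of a box of content $c$. The sum of
these operators over $c\ge0$ is multiplication by $P_1=\sum x_i$. It
remains to compare weights in the Pieri rule
$P_1P_\la=\sum_\Box P_{\la\cup\Box}$ \cite[III (8.15)]{Mac}.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $b\in\K^\times$ and $\rho=\ep t/(1-z/b)$. The matrix entries of
$\Gamma(z,t)\exp(-\rho\,e(b))$ are regular at $z=b$.
\end{lemma}

\begin{proof}
Operators attached to different variables commute. So it suffices to
treat $\Lambda_x\exp(-\rho\,e_x(b))x^c$ for one variable $x=x_{j,i}$. Write
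$y_c=y_{j,c}$. There is nothing to prove unless $y_c=b+b^{-1}$.

Suppose that $b\neq\pm1$, and put $\beta=b-b^{-1}$. By \eqref{eq:key} we
have $y_{c+1}\ne y_c$, so we must consider $\Lambda_x(x^c-\rho x^{c+1})$.
To first order at $z=b$, the function $y_c-z-z^{-1}$ equals
$\beta(1-z/b)$. Hence the polar parts of $\Lambda_xx^c$ and of
$\rho\Lambda_xx^{c+1}$ are
\[
\rho\Big(x^{c+1}+\frac{t(y_c-y_{c-1})}{\ep\beta}x^{c+2}\Big)
\quad\text{and}\quad
\rho\Big(x^{c+1}+\frac{\ep t\beta}{y_{c+1}-y_c}x^{c+2}\Big).
\]
They agree by \eqref{eq:key}, since $\beta^2=y_c^2-4$.

Suppose that $b=1$. Then $c\in\{0,-1\}$, $y_0=y_{-1}=2$ and
$y_1=y_{-2}=2+2\ep^2$. We find
\begin{align*}
\Lambda_xx^{-1}&=x^{-1}+(2\rho-\ep t)+(2\rho^2-2\ep t\rho-t^2)x,\\
\Lambda_x1&=1+(2\rho-\ep t)x-t^2x^2,\\
\Lambda_xx&=x-\ep^{-1}t(1-z)x^2+O((1-z)^2).
\end{align*}
It follows that $\Lambda_x(1-2\rho x)$ and
$\Lambda_x(x^{-1}-2\rho+2\rho^2x)$ are regular, as required. The case
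$b=-1$ follows on changing the signs of $z$ and of all the $y_c$.
\end{proof}

\subsection{The character formula}

\begin{theorem}\label{thm:Frob}
For every type $\mu=((k_1,a_1),\dots,(k_l,a_l))$ of size $n$,
\begin{equation}\label{eq:Frob}
\frac1\Delta\,D_{k_l,a_l}\cdots D_{k_1,a_1}\Delta
=\sum_{\la\in\PP_n^f}2^{\lfloor\ell_0(\la)/2\rfloor}\,\bs_\la\,\zeta^\la(E_\mu).
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi$ be a linear combination of the series $\Delta\bs_\la$.
Lemmas~\ref{lem:box} and \ref{lem:reg} show that
$\Gamma(z,t)(1-\rho\,e(b))\varphi$ is regular at $z=b$. Replacing $\varphi$
by $e(b)\varphi$, we see that $\Gamma(z,t)e(b)\varphi$ is regular there
too. This determines the polar part of $\Gamma(z,t)\varphi$ at every
$b\in\K^\times$. Since there is no pole at $0$ and $\Gamma(\infty,t)=1$,
partial fractions give
\[
\Gamma(z,t)\varphi=\varphi+\sum_b\frac{\ep t}{1-z/b}\,
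\big[\Gamma(w,t)e(b)\varphi\big]_{w=b}.
\]
Iterate this identity, and expand
$1/(1-z/b)$ as $\sum_{a\ge0}z^ab^{-a}$ or as $-\sum_{a\ge1}z^{-a}b^a$. For
all $a\in\Z$ we obtain
\[
D_{k,a}\varphi=\sum_{b_1,\dots,b_k}b_1^a\prod_{p=1}^{k-1}
\frac{\ep}{1-b_p/b_{p+1}}\ e(b_k)\cdots e(b_1)\varphi,
\]
summed over the sequences with $e(b_k)\cdots e(b_1)\varphi\neq0$. Now
apply the operators $D_{k_i,a_i}$ successively to $\Delta$. By
Lemma~\ref{lem:box}, the result is the sum over $\la$ of $\Delta\bs_\la$
times the right side of the formula in Lemma~\ref{lem:tab}.
\end{proof}

\begin{remark}
The operator $\Gamma(0,t)$ is multiplication by
\begin{equation}\label{eq:G0}
\prod_x\frac{(1+qtx)(1-q^{-1}tx)}{(1-qtx)(1+q^{-1}tx)}.
\end{equation}
So when all the $a_i$ vanish, the left side of \eqref{eq:Frob} is a
product of coefficients of this series. For $f=X-1$, this is the
Frobenius formula of \cite{WW}.
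\end{remark}

\begin{example}
Expanding at infinity gives
$D_{2,1}=\sum_xx^2\big(\ep Y_x+\ep^{-1}(Y_x-Y'_x)\big)$. For $m=1$,
$\delta=0$ and $Q=Q_1$, we obtain
\[
\zeta^{(2)}(X_1T_1)=\kappa(q^2Q-q^{-2}Q^{-1}),\qquad
\zeta^{(1,1)}(X_1T_1)=-\kappa(Q-Q^{-1}).
\]
Both characters take the value $4$ on $1$ and $2\ep$ on $T_1$. Thus the
elements used at level one do not separate them.
\end{example}

\section{Trace functions on the affine Hecke-Clifford algebra}\label{sec:aff}

The aim of this section is to show that the ordered standard elements
form a basis of $U_n=\Tr(\HH_n)$, and to straighten their products. The
ring $R$ is arbitrary unless we say otherwise.

\subsection{Products of cycles}
The maps $\HH_k\otimes\HH_l\to\HH_{k+l}$ make $U=\bigoplus_nU_n$ an
associative algebra. Writing $E_{k,a}$ for the class of
$X_1^aT_1\cdots T_{k-1}$, we have $E_\mu=E_{u_1}\cdots E_{u_l}$ in $U$. Two
odd elements of $\HH_k$ and $\HH_l$ anticommute in $\HH_{k+l}$, so their
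product has class zero.

Let $\HH_n^{\le d}$ be the span of the products of generators with at most
$d$ factors $X_j^{\pm1}$. By the defining relations, it is spanned by the
$X^\alpha C_IT_w$ with $\sum|\alpha_i|\le d$. Let $U_n^{\le d}$ be the image
of its even part. We shall use the elements
\[
S_i=T_i-\frac\ep2(1-C_iC_{i+1}),
\]
which are the spin Hecke generators of \cite{W} up to a Clifford factor.
By \eqref{eq:rel}, $S_iC_j=C_{s_i(j)}S_i$ and $S_i^2=1+\ep^2/2$.

\begin{lemma}\label{lem:par}
We have
$E_{k,-a}-(-1)^{k-1}E_{k,a}\in\sum_{i<k}U^{\le|a|}_{k-i}E_{i,0}$.
\end{lemma}

\begin{proof}
Let $E^\circ_{k,a}$ be the class of $X_1^aS_1\cdots S_{k-1}$. Conjugation by
$C_1\cdots C_k$ shows that $E^\circ_{k,-a}=(-1)^{k-1}E^\circ_{k,a}$. Expand
$E_{k,a}$ according to the first position $i$ at which
$T_i=S_i+\frac\ep2-\frac\ep2C_iC_{i+1}$ does not contribute $S_i$. The term
$C_iC_{i+1}$ gives a product of two odd elements as above. Hence
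$E_{k,a}=E^\circ_{k,a}+\frac\ep2\sum_{i<k}E^\circ_{i,a}E_{k-i,0}$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $j=n-k+1$ and let $h\in\HH_j^{\le d}$ be even. Then the class of
$hT_j\cdots T_{n-1}$ lies in
$\sum_{k'\ge k}\sum_aU_{n-k'}^{\le d-|a|}E_{k',a}$. Consequently,
$U_n^{\le d}$ is spanned by the $E_\mu$ of degree at most $d$ with all
terms in $\Sigma$.
\end{lemma}

\begin{proof}
The difference $X_j^aC_j^bT_{j-1}-T_{j-1}X_{j-1}^aC_{j-1}^b$ lies in
$\mathcal A_j\cap\HH_j^{\le|a|}$. So $\HH_j^{\le d}$ is spanned by elements
\[
h'X_j^a,\qquad h'X_j^aC_j,\qquad h'T_{j-1}h''\qquad(h',h''\in\HH_{j-1})
\]
with total degree at most $d$. Multiply an even one by $T_j\cdots T_{n-1}$.
The first kind gives $h'E_{k,a}$. The second gives zero, since $h'$ is then
odd. The third gives the class of $h''h'T_{j-1}T_j\cdots T_{n-1}$, and we
use induction on $j$. The last assertion follows from the case $k=1$ by
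Lemma~\ref{lem:par} and induction.
\end{proof}

\subsection{A spanning set of the right size}
Let $W$ be the Weyl group of type $B_n$, with generators
$s_0,\dots,s_{n-1}$, where $s_0$ changes the sign of $1$. Put
$\tau_p=s_p\cdots s_1s_0s_1\cdots s_p$. A \emph{block} on the interval
$\{p+1,\dots,p+k\}$ is either the word $s_{p+1}\cdots s_{p+k-1}$ (positive)
or the word $\tau_ps_{p+1}\cdots s_{p+k-1}$ (negative). A \emph{block word}
is a product of blocks on consecutive intervals covering $\{1,\dots,n\}$,
in which the negative blocks come first and have weakly increasing sizes.

We use the following result \cite[Theorem 3.2.7 and Section 3.4]{GP2}.
Block words are reduced, and every element of $W$ can be brought to a
block word by conjugations by simple reflections, none of which increases
the length.

A \emph{labelled word} is a word in which each letter $s_0$ carries an
integer. Its \emph{value} is obtained by substituting $X_1^a$ for $s_0$
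with label $a$, and $S_i$ for $s_i$ when $i\geq1$. For an ordered type
$\mu$, list first its terms $(k,a)$ with $a>0$, in lexicographically
increasing order, and then its other terms, in decreasing order. Form the
block word with a negative block of size $k$ and label $a$ for each term
of the first kind, and a positive block of size $k$ for each of the
others. Let $W_\mu$ be its value. When $\ep=0$, it is conjugate to $E_\mu$
by a permutation.

\begin{proposition}\label{prop:span}
The $W_\mu$, for $\mu$ ordered of size $n$ and degree at most $d$, span
$U_n^{\le d}$.
\end{proposition}

\begin{proof}
We consider only words whose labels have absolute values summing to at
most $d$. A generator $C_j$ passes through the value of a word at the cost
of permuting its index and changing signs of labels. Let $\mathcal F_\ell$
be the span of the $\Cl_n$-multiples of values of words of length at most
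$\ell$. These spaces exhaust $\HH_n^{\le d}$, and we argue by induction on
$\ell$.

\emph{Step 1: braid moves.} Since $S_i-T_i\in\Cl_n$, the $S_i$ satisfy the
braid relations of type $A$ modulo shorter words. We claim that
\[
X_1^aS_1X_1^bS_1\equiv S_1X_1^bS_1X_1^a
\]
modulo $\Cl_n$-multiples of words with at most one letter $s_1$ and degree
at most $|a|+|b|$. Indeed, $\tilde T=T_1+\ep C_1C_2$ has inverse
$\tilde T-\ep$, and $X_2=\tilde TX_1T_1$. Hence
\[
X_1T_1X_1^bT_1^{-1}=\tilde T^{-1}X_1^bX_2T_1^{-1}
=\tilde T^{-1}X_1^b\tilde TX_1.
\]
As $T_1^{\pm1}$ and $\tilde T^{\pm1}$ lie in $S_1+\Cl_2$, this is the claim
for $a=1$. The Leibniz rule gives it for $a>0$, and conjugation by $C_1$
gives it for $a<0$.

Draw a word as a wiring diagram in which $s_0$ reflects the first strand
in a wall, and attach each label to the reflected strand. Braid moves keep
the labels on their strands. Moreover $S_i^2$, $X_1^aX_1^b$ and $X_1^0$ are
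multiples of values of shorter words. The theorems of Matsumoto and Tits
now give:
\begin{itemize}
\item[$(*)$] modulo $\mathcal F_{\ell-1}$, a non-reduced word of length
$\ell$ has value zero, and the value of a reduced one depends only on the
element of $W$ and the labels of the strands.
\end{itemize}

\emph{Step 2: block words.} From now on we work modulo
$\mathcal F_{\ell-1}$ and commutators, so words may also be shifted
cyclically. A conjugation by a simple reflection which preserves the
length is trivial or is a cyclic shift of a reduced word. If it lowers the
length, then some reduced word has a non-reduced cyclic shift. So it
suffices to consider even elements $C_Ih$, where $h$ is the value of a
block word with nonzero labels.

\emph{Step 3: Clifford factors.} Let $O_i$ be the interval and $h_i$ the
value of the $i$th block. Then $h_i$ commutes with $C_j$ for $j\notin O_i$,
and $C_Ih=\pm\prod_iC_{I\cap O_i}h_i$. By $(*)$, these factors
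supercommute modulo shorter words. If one of them is odd, then so is the
product of the others, and $C_Ih\equiv-C_Ih\equiv0$.

Suppose that they are all even. Up to signs and the sign of a label,
conjugation by $C_j$ with $j\in O_i$ multiplies $C_I$ by $C_jC_{j'}$, where
$j'$ follows $j$ in the cycle on $O_i$. So we may assume $I=\emptyset$.
Conjugation by $C_{O_i}$ multiplies $h$ by $(-1)^{|O_i|-1}$ and negates the
label of the $i$th block, if there is one. So we may assume that all labels
are positive and that all positive blocks have odd size.

\emph{Step 4: reordering.} In the positive blocks we may replace $S_i$ by
$T_i$. Two such blocks are then interchanged by conjugating by $T_w$, where
$w$ interchanges their intervals, taken adjacent. This element commutes
with the negative blocks.

It remains to exchange the labels of two adjacent negative blocks of the
same size $k$, on $\{p+1,\dots,p+2k\}$. The elements
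$\tau_p,s_{p+1},\dots,s_{p+2k-1}$ are Coxeter generators of a group $W'$ of
type $B_{2k}$. By $(*)$, their values satisfy the braid relations and
commute with the other blocks, modulo shorter words. So we may perform
braid moves and cyclic shifts within $W'$.

Our two blocks form a block word of length $4k$ in $W'$. It is the only
block word conjugate to $c^2$, where $c=\tau_ps_{p+1}\cdots s_{p+2k-1}$.
The word $c^2$ also has length $4k$ in $W'$. By the result quoted above,
the two words are connected by braid moves and cyclic shifts. In $c^2$, the
labels are exchanged by the cyclic shift through $c$. This completes the
proof.
\end{proof}

\subsection{Leading terms of the character formula}
In this subsection $R=\OO=\Q[q^{\pm1}]$, $\ep=q-q^{-1}$ and
$[r]=(q^r-q^{-r})/\ep$. We use Theorem~\ref{thm:Frob} with $\delta=0$,
$N=1$ and $m\ge n$. Then $\Delta=1$, and the variables are $x_1,\dots,x_m$.

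Let $\xi_j$ multiply a monomial in which $x_j$ has exponent $c$ by
$\kappa Q_jq^{2c}$. For $u=(k,a)$, put $\theta^{(j)}_u=q^{ka}x_j^k\xi_j^a$.
Then
\[
\theta^{(j)}_u\theta^{(j)}_v=q^{\langle u,v\rangle}\theta^{(j)}_{u+v},
\qquad\langle(k,a),(k',a')\rangle=ak'-ka'.
\]
For $u\in\Sigma$, let $g_u=\gcd(k,a)$ and
$\pp_u=[g_u]\sum_j\theta_u^{(j)}$. These operators commute when the slopes
agree, and otherwise
\begin{equation}\label{eq:Lie}
\pp_u\pp_v-\pp_v\pp_u
=\ep\,[g_u][g_v]\frac{[\langle u,v\rangle]}{[g_{u+v}]}\,\pp_{u+v}.
\end{equation}
The coefficient lies in $\OO$, because $g_{u+v}$ divides
$\langle u,v\rangle$.

For $a\ge0$, the operator $D_{k,a}$ is a Laurent polynomial in the $Q_j$ of
total degree at most $a$. Let $\bar D_{k,a}$ be its component of degree $a$.

\begin{lemma}\label{lem:lead}
For $u\in\Sigma$, the operator $\bar D_u$ is a nonzero rational multiple of
$\pp_u$, plus an $\OO$-linear combination of products
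$\pp_{v_1}\cdots\pp_{v_r}$ with $v_i\in\Sigma$, $\sum v_i=u$ and
$v_1\prec u$.
\end{lemma}

\begin{proof}
For slope zero this follows from \eqref{eq:G0}, which equals
$\exp\big(2\ep\sum_{r\text{ odd}}t^r\pp_{r,0}/r\big)$.

For positive slope, we let $z$ and the $Q_j$ tend to infinity at the same
rate in $\Gamma(z,t)$. The top components of $Y_{x_j}$ and $Y'_{x_j}$ are
$q\xi_j$ and $q^{-1}\xi_j$, and we obtain
\begin{gather*}
1-\ep\sum_{k,a\ge1}t^kz^{-a}\bar D_{k,a}=\prod_jG(tx_j,\xi_j/z),\\
G(A,B)=1-\ep(1-qA)^{-1}\,qAB\,(1-qB)^{-1}.
\end{gather*}
Suppose that $BA=q^2AB$. Put $Z=qAB$ and $\gamma=(1-qZ)/(1-q^{-1}Z)$. We
claim that
\begin{equation}\label{eq:Farey}
G(A,B)=G(A,Z)\,\gamma\,G(Z,B).
\end{equation}
Indeed, $(1-qA)G(A,Z)=1-qA\gamma^{-1}$ and $G(Z,B)(1-qB)=1-q\gamma^{-1}B$.
Multiply \eqref{eq:Farey} by $1-qA$ on the left and by $1-qB$ on the right.
It becomes
\[
1-qA-qB+q^{-1}Z=\gamma-qA-qB+q^2A\gamma^{-1}B.
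\]
This holds because $AZ=q^{-2}ZA$, so that
$q^2A\gamma^{-1}B=qZ(1-q^{-3}Z)/(1-q^{-1}Z)$.

The pairs $(A,Z)$ and $(Z,B)$ satisfy the same commutation relation as
$(A,B)$. So \eqref{eq:Farey} can be iterated along the Farey subdivision,
and the iteration converges since $G(A,B)-1$ is divisible by $AB$. We have
$\gamma=\exp(-\ep\sum_r[r]Z^r/r)$. Suppressing $t$ and $z$, which only
record the bidegree, we find
\[
1-\ep\sum_{k,a\ge1}\bar D_{k,a}
=\prod_{v}\exp\Big(-\ep\sum_{r\ge1}\frac{\pp_{rv}}r\Big).
\]
The product is over the primitive vectors $v\in\Z_{>0}^2$, with slopes
increasing from left to right. Comparing terms of bidegree $u$ proves the
lemma.
\end{proof}

Identities of the kind \eqref{eq:Farey} are known as wall-crossing or
five-term relations; compare \cite{GM}.

For a type $\mu=(u_1,\dots,u_l)$ with terms in $\Sigma$, put
$\pp_\mu=\pp_{u_l}\cdots\pp_{u_1}1$ and
$\bar D_\mu=\bar D_{u_l}\cdots\bar D_{u_1}1$. Let $\mathcal L_{n,d}$ be the
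$\OO$-span of the $\pp_\mu$ of size $n$ and degree $d$. It contains the
corresponding $\bar D_\mu$, by Lemma~\ref{lem:lead}.

\begin{lemma}\label{lem:PBW}
The $\bar D_\mu$, for $\mu$ ordered of size $n$ and degree $d$, form an
$\OO$-basis of $\mathcal L_{n,d}$. If $u\prec v$, then $\bar D_v\bar D_u1$
is a combination of those basis elements whose last term is $\prec v$.
\end{lemma}

\begin{proof}
If $u\prec v$, then \eqref{eq:Lie} replaces $\pp_v\pp_u$ by $\pp_u\pp_v$
plus a multiple of $\pp_{u+v}$. When this multiple is nonzero,
$u\prec u+v\prec v$. Repeating, we write any $\pp_\mu$ in terms of ordered
types. The process never raises the last term of $\mu$. It lowers that
term strictly if the last two terms are out of order.

The $\pp_\mu$ for ordered $\mu$ are linearly independent. Indeed, $\pp_\mu$
involves at most $l$ of the $x_j$ in each monomial. Its part involving $l$
of them is a nonzero multiple of the symmetrization of
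$\prod_ix_i^{k_i}Q_i^{a_i}$. So these elements form a basis of
$\mathcal L_{n,d}$.

Compare ordered types lexicographically, starting from the last term.
Lemma~\ref{lem:lead}, the straightening process and induction on $l$ show
that $\bar D_\mu$ is a nonzero rational multiple of $\pp_\mu$ plus a
combination of smaller $\pp_\nu$. This proves the first assertion. It also
shows that the ordered $\pp_\mu$ and the ordered $\bar D_\mu$ with last
term $\prec v$ span the same submodule. By Lemma~\ref{lem:lead} and
straightening, $\bar D_v\bar D_u1$ lies in that submodule.
\end{proof}

\subsection{The cocenter}

\begin{theorem}\label{thm:aff}
Let $R$ be any commutative ring containing $\frac12$, and let $\ep\in R$.
\begin{enumerate}
\item The $E_\mu$, for $\mu$ ordered of size $n$, form an $R$-basis of
$\Tr(\HH_n)$.
\item If $u\prec v$ in $\Sigma$, then $E_uE_v$ is a combination of those
basis elements whose last term is $\prec v$.
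\end{enumerate}
\end{theorem}

\begin{proof}
First let $R=\OO$, and keep the setting of the previous subsection.
Consider the map $h\mapsto\sum_\la\bs_\la\zeta^\la(h)$ on $U_n^{\le d}$. By
Lemma~\ref{lem:peel} and Theorem~\ref{thm:Frob}, its values have degree at
most $d$ in the $Q_j$. Taking the component of degree $d$ gives a linear map
\[
U_n^{\le d}/U_n^{\le d-1}\longrightarrow\mathcal L_{n,d},\qquad
E_\mu\longmapsto\bar D_\mu .
\]
It is surjective by Lemma~\ref{lem:PBW}. By Proposition~\ref{prop:span},
its source is generated by the $W_\mu$ of degree $d$, and their number is
the rank of the free module $\mathcal L_{n,d}$. So the map is an
isomorphism. Hence the $W_\mu$ and the $E_\mu$, for $\mu$ ordered of degree
at most $d$, are two bases of $U_n^{\le d}$.

Let $u\prec v$ and $u+v=(n,d)$. By Lemma~\ref{lem:PBW}, the $E_\mu$ of
degree $d$ occurring in $E_uE_v$ have last term $\prec v$. For those of
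lower degree, the last term has slope less than $d/n$, and $d/n$ is at most
the slope of $v$. This proves (2) over $\OO$.

Now let $R=\Z[\frac12][\ep]\subset\OO$. The $W_\mu$ span $U_n$, and they are
independent because they are independent over $\OO$. Express the ordered
$E_\mu$ of degree at most $d$ in terms of the $W_\nu$ of degree at most $d$.
The determinant of this matrix is a polynomial in $q-q^{-1}$ and a unit of
$\OO$, so it is constant. At $\ep=0$ the matrix is the identity. Hence the
determinant is $1$, which proves (1). Part (2) follows from the case of
$\OO$ by uniqueness of the expansion. The general case follows by base
change.
\end{proof}

\section{Trace functions on cyclotomic Hecke-Clifford algebras}\label{sec:cyc}

We now pass to the cyclotomic quotient. The sum $M=\bigoplus_nM_n$, where
$M_n=\Tr(\HH_n^f)$, is a quotient of $U$ as a right $U$-module.

\subsection{Reduction of the exponents}
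For $a\ge1$, consider the following subspace of $\HH_j$, in which the last
summand is omitted when $j=1$:
\[
K^j_a=\sum_{|b|<a}\big(\HH_{j-1}X_j^b+\HH_{j-1}X_j^bC_j\big)
+\HH_{j-1}T_{j-1}\HH_{j-1}.
\]

\begin{lemma}\label{lem:K}
Let $g=\sum_{|b|\le a}g_bX^b$ be a multiple of $f$ in $R[X^{\pm1}]$. Then
$g(X_j)$ lies in the image of $K_a^j$ in $\HH_j^f$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. Let $j\ge2$ and $T=T_{j-1}$. By \eqref{eq:rel},
$K_a^j$ is an $\HH_{j-1}$-bimodule which is stable under multiplication by
$C_j$ on either side, and $X_jK^j_a\subseteq K^j_{a+1}$.

We claim that $z_b=X_j^b-TX_{j-1}^bT$ lies in $K^j_{\max(|b|,1)}$. We have
$z_0=-\ep T$ and $z_1=\ep C_{j-1}C_jX_{j-1}T$. For $b\ge2$, we use induction
and
\[
z_b=X_jz_{b-1}+\ep(X_j+C_{j-1}C_jX_{j-1})X_{j-1}^{b-1}T.
\]
For negative exponents, we use $C_jz_bC_j-z_{-b}\in K_1^j$.

The claim gives $g(X_j)-Tg(X_{j-1})T\in K_a^j$. Together with
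$TC_{j-1}=C_jT$ and the braid relation, it also gives
$TK_a^{j-1}T\subseteq K_a^j$. The lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:red}
If $u\in\Sigma\setminus\Sigma^f$, then
$ME_u\subseteq\sum_{v\in\Sigma^f,\ v\prec u}ME_v$.
\end{lemma}

\begin{proof}
Fix $n$. Let $N_k$ be the sum of the $M_{n-k'}E_{k',a'}$ over the pairs
$(k',a')\in\Sigma^f$ with $k'\ge k$ or $a'=0$. By Lemma~\ref{lem:par}, it
contains $M_{n-i}E_{i,0}$ for all $i$. We show that
$M_{n-k}E_{k,a}\subseteq N_k$ for all $a\in\Z$, by downward induction on $k$
and then by induction on $|a|$. By Lemma~\ref{lem:par} we may assume $a>0$,
and then $a\ge r_k$.

Put $y=X+X^{-1}$ and
\[
g=\begin{cases}
y^{a-r_k}(y-2)^{\delta_+}(y+2)^{\delta_-}F(y)&\text{if $k$ is odd},\\
y^{a-r_k}(X-X^{-1})F(y)&\text{if $k$ is even}.
\end{cases}
\]
Then $g$ is a multiple of $f$, and $g-X^a-(-1)^{k-1}X^{-a}$ involves only
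powers $X^b$ with $|b|<a$. Let $j=n-k+1$, and let $h\in\HH_{j-1}$ be even.
By Lemma~\ref{lem:K} and the proof of Lemma~\ref{lem:peel}, the class of
$hg(X_j)T_j\cdots T_{n-1}$ lies in
\[
\sum_{|b|<a}M_{n-k}E_{k,b}+\sum_{k'>k}\sum_bM_{n-k'}E_{k',b}\subseteq N_k.
\]
By Lemma~\ref{lem:par}, the same class is congruent to $2hE_{k,a}$ modulo
$N_k$. This completes the induction.

Finally, let $u=(k,a)$ with $a\ge r_k$, and let $(k',a')$ be one of the
pairs defining $N_k$. If $a'=0$ or $k'=k$, then its slope is less than
$a/k$. If $k'>k$, the same holds because $a'\le r_{k'}-1\le r_k\le a$.
\end{proof}

\subsection{The cocenter and the character table}
Let $\mathcal O\PP^f_n$ be the set of ordered types of size $n$ with all
terms in $\Sigma^f$. For $f=X-1$, it is the set of odd partitions of $n$.

\begin{theorem}\label{thm:cyc}
For every commutative ring $R$ containing $\frac12$, every $\ep\in R$ and
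every $f$, the $R$-module $\Tr(\HH_n^f)$ is free of rank $|\PP_n^f|$, with
basis $\{E_\mu\mid\mu\in\mathcal O\PP_n^f\}$.
\end{theorem}

\begin{proof}
Let $M'_n$ be the span of these elements. We prove $M_n'=M_n$ by induction
on $n$. By Lemmas~\ref{lem:peel} and \ref{lem:red}, $M_n$ is the sum of the
$M_{n-k}E_v$ over the finitely many $v=(k,a)\in\Sigma^f$ with $k\le n$. We
show $M_{n-k}E_v\subseteq M_n'$ by induction on $v$.

It suffices to treat $E_\mu E_v$ for $\mu\in\mathcal O\PP^f_{n-k}$. If $\mu$
is empty or its last term is $\succeq v$, this is one of the spanning
elements of $M_n'$. Otherwise, Theorem~\ref{thm:aff}(2) and
Lemma~\ref{lem:red} place it in the sum of the $ME_w$ with $w\in\Sigma^f$
and $w\prec v$. The induction hypothesis then applies.

By base change, it is enough to prove independence when $R$ is the
polynomial ring over $\Z[\frac12]$ in $\ep$ and the coefficients of $F$.
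This ring embeds in $\K$ so as to give the generic algebra. By
Proposition~\ref{prop:SW}, the even cocenter of that algebra has dimension
$|\PP^f_n|$. On the other hand, Euler's identity for strict and odd
partitions gives
\[
\sum_n|\mathcal O\PP_n^f|\,t^n
=\prod_{k\ge1}(1-t^k)^{-m}\prod_{k\text{ odd}}(1-t^k)^{-\delta}
=\sum_n|\PP_n^f|\,t^n .
\]
So our spanning set is a basis over $\K$, and hence independent over $R$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item A trace function on $\HH_n^f$ is determined by its values on the
$E_\mu$ with $\mu\in\mathcal O\PP_n^f$, and these values can be prescribed
arbitrarily.
\item The character table
$[\zeta^\la(E_\mu)]_{\la\in\PP_n^f,\,\mu\in\mathcal O\PP_n^f}$ of the generic
algebra is square and invertible. It is given by \eqref{eq:Frob} with
$N\geq n$.
\item If $\HH_n^f$ has an even symmetrizing form, then its even center is
free of rank $|\PP_n^f|$.
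\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates Theorem~\ref{thm:cyc}. Part (2) follows from it and the
linear independence of the $\zeta^\la$. For (3), the form identifies the
even center with the space of trace functions.
\end{proof}

Sufficient conditions for the hypothesis of (3) are given in
\cite[Theorem 1.1]{LS2}.

\section{The degenerate case}\label{sec:deg}

In this last section we adapt Section~\ref{sec:char} to the cyclotomic
Sergeev algebra. We keep the names of the generators, but the $X_j$ are no
longer invertible. Now the $T_i$ generate $\mathfrak S_n$ and permute the
$C_j$, and
\[
X_iC_i=-C_iX_i,\qquad T_iX_i=X_{i+1}T_i-1-C_iC_{i+1}.
\]
The other relations are unchanged. The cyclotomic relation is
\[
X_1^\delta\prod_{j=1}^m\big(X_1^2-Q_j(Q_j+1)\big)=0,\qquad\delta\in\{0,1\},
\]
with the $Q_j$ generic. Put $J_0=\{0\}$ and $Q_0=0$ if $\delta=1$, and
$J_0=\emptyset$ otherwise. By \cite[Section 5]{SW},
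Proposition~\ref{prop:SW} holds with $y_{j,c}=(Q_j+c)(Q_j+c+1)$ and with the
equation $b^2=y$ in place of $b+b^{-1}=y$. Define $Y_x$ and $Y_x'$
accordingly, and set
\begin{gather*}
\Lambda_x=1+tx\,\frac{2z}{Y_x-z^2}-t^2x^2\,\frac{Y_x'-z^2}{Y_x-z^2},\\
\Gamma(z,t)=\prod_x\frac1{1-t^2x^2}\,\Lambda_x
=1-\sum_{k\ge1,\,a\ge0}t^kz^{-a-1}D_{k,a}.
\end{gather*}

\begin{theorem}\label{thm:deg}
With these definitions, \eqref{eq:Frob} holds for the generic cyclotomic
Sergeev algebra and all types with $a_i\ge0$. The ordered types with
$a_i<2m+\delta$ and $a_i\equiv k_i-1\pmod2$ give a square invertible
character table.
\end{theorem}

\begin{proof}
We have
\[
T_p=\Phi_p+\frac1{X_{p+1}-X_p}+\frac1{X_p+X_{p+1}}C_pC_{p+1}.
\]
So Lemma~\ref{lem:tab} holds with the factors $1/(b_{p+1}-b_p)$.
Lemma~\ref{lem:box} holds with $b^2$ in place of $b+b^{-1}$, where $\nu_0=2$
and $\nu_b=1$ for $b\neq0$.

We check Lemma~\ref{lem:reg} with $\rho=t/(b-z)$. For $b\neq0$ and
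$y_c=b^2$, the two polar parts are $\rho$ times
\[
x^{c+1}+\frac{t(y_c-y_{c-1})}{2b}x^{c+2}\quad\text{and}\quad
x^{c+1}+\frac{2bt}{y_{c+1}-y_c}x^{c+2}.
\]
They agree because $(y_{c+1}-y_c)(y_c-y_{c-1})=4y_c$. For $b=0$, we have
$y_0=y_{-1}=0$ and $y_1=y_{-2}=2$, so
\begin{align*}
\Lambda_xx^{-1}&=x^{-1}+2\rho+(2\rho^2-t^2)x,\\
\Lambda_x1&=1+2\rho x-t^2x^2,\\
\Lambda_xx&=x+tzx^2+O(z^2).
\end{align*}
Again $\Lambda_x(1-2\rho x)$ and $\Lambda_x(x^{-1}-2\rho+2\rho^2x)$ are
regular. The proof of Theorem~\ref{thm:Frob} now applies, with
$1/(b-z)=-\sum_{a\ge0}z^{-a-1}b^a$.

For the last assertion (compare \cite{LS1}), filter by degree in the $X_j$.
In the associated graded algebra, $\mathfrak S_n$ permutes the $X_j$, and
$X_j^{2m+\delta}=0$. Modulo commutators, the factors $X_j$ and $C_j$ of a
monomial $X^\alpha C_Iw$ can be moved to one position in each cycle of $w$.
As in Step 3 of Proposition~\ref{prop:span}, an even monomial vanishes if a
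Clifford factor remains. It also vanishes if a cycle of length $k$ carries
an exponent $a\not\equiv k-1\pmod 2$. Cycles are reordered by conjugation.
So the stated $E_\mu$ span the even cocenter. Their number equals the number
of irreducible modules, by the count in the proof of Theorem~\ref{thm:cyc}.
\end{proof}

\end{document}
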